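\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\exb}{\operatorname{ex}_{\mathrm{bip}}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Tur\'an numbers of Berge hypertrees\\ and of trees in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--S\'os theorem bounds the number of edges in a graph which avoids a given tree. We solve the corresponding problem for bipartite graphs. If the color classes of a tree $T$ have sizes $a\le b$, then a $T$-free bipartite graph with parts of sizes $m\le n$ has at most $(a-1)n+\max\{a-1,b-a\}m$ edges. This confirms two conjectures of Waite and Aydin, and for every tree it is sharp up to an additive constant when $m\ge a$. We find the exact value when $b\le 2a-2$ and $m$ is large, and when $b\ge 2a-1$ and $m=n$ is divisible by $b-1$.

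The main step is a sharp bound, with all cases of equality, for multi-hypergraphs with large hyperedges and no Berge copy of a given hypertree. It applies to tight trees of every uniformity, and it implies the Loebl--Koml\'os--S\'os conjecture for bipartite graphs.
\end{abstract}

\section{Background}

The following statement was proved for paths by Erd\H{o}s and Gallai~\cite{EG} and conjectured for all trees by Erd\H{o}s and S\'os~\cite{E}. A proof was found in 2026 by the AI model GPT-6 Astra~\cite{astra}; see Riordan and Scott~\cite{RS} for a simplified version.

\begin{theorem}[GPT-6 Astra~\cite{astra}]\label{ES}
Let $T$ be a tree with $k$ edges. If $G$ is an $n$-vertex graph with no copy of $T$, then
\[
e(G)\le \frac{(k-1)n}{2}.
\]
\end{theorem}

The same method gives Kalai's conjecture on tight trees in hypergraphs, see Mubayi and Verstra\"ete~\cite{MV}. Disjoint cliques show that Theorem~\ref{ES} is sharp for every tree. If the host graph has to be bipartite, then this construction is unavailable, and the answer depends on more than the number of edges of $T$.

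\begin{definition}
We write $\exb(m,n;T)$ for the largest number of edges in a $T$-free bipartite graph with parts of sizes $m$ and $n$, and $\exb(N;T)$ for the largest number of edges in a $T$-free bipartite graph on $N$ vertices.
\end{definition}

The bipartite problem for paths was solved by Gy\'arf\'as, Rousseau and Schelp~\cite{GRS}. We quote one case of their result.

\begin{theorem}[Gy\'arf\'as, Rousseau, Schelp~\cite{GRS}]\label{paths}
Let $T$ be the path on $2a$ vertices and let $n\ge m\ge 2a-2$. Then
\[
\exb(m,n;T)=(a-1)(m+n-2a+2).
\]
\end{theorem}

Yuan and Zhang~\cite{YZ} asked how many edges force a bipartite graph to contain all trees with given color class sizes. They answered this for spanning trees, for trees with a class of size two, and for trees with two classes of size three. Caro, Patk\'os and Tuza~\cite{CPT} began a systematic study of individual trees, treating double stars, some spiders and the trees on at most six vertices. Khormali~\cite{Kh} obtained bounds when $n$ is much larger than $m$. Waite and Aydin~\cite{WA} proposed the following answer for all trees; its two inequalities are their two conjectures.

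\begin{conjecture}[Waite, Aydin~\cite{WA}]\label{WAconj}
Let $T$ be a tree with color classes of sizes $a\le b$. Then for all $m\le n$ and all $N$,
\[
\exb(m,n;T)\le (a-1)n+\max\{a-1,b-a\}\,m,\qquad
\exb(N;T)\le \max\Big\{a-1,\frac{b-1}{2}\Big\}N.
\]
\end{conjecture}

They proved this when some vertex of the smaller class has at least $\min\{b-a,a-1\}$ neighbors whose other neighbors are all leaves. This leaves the conjecture open already for a tree on eight vertices.

We approach the problem through Berge hypergraphs. In a multi-hypergraph, repeated hyperedges count as different members of the edge set.

\begin{definition}
Let $\F$ and $\h$ be multi-hypergraphs. A \emph{Berge copy} of $\F$ in $\h$ is a pair of injections $\varphi:V(\F)\to V(\h)$ and $\psi:E(\F)\to E(\h)$ such that $\varphi(f)\subseteq\psi(f)$ for every $f\in E(\F)$. The \emph{$s$-shadow} $\partial_s\h$ is the family of $s$-sets which lie in some hyperedge of $\h$. The \emph{degree} of such a set is the number of hyperedges containing it.
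\end{definition}

\begin{theorem}[Gy\H{o}ri, Salia, Tompkins, Zamora~\cite{GSTZ}]\label{GSTZthm}
Let $T$ be a tree with $k$ edges and let $r\ge\max\{k+1,(k-1)(k-2)\}$. An $r$-uniform multi-hypergraph on $n$ vertices with no Berge copy of $T$ has at most $n(k-1)/r$ hyperedges.
\end{theorem}

It was conjectured in~\cite{GSTZ} that $r\ge k+1$ suffices, as it does for paths~\cite{GLSZ}. In terms of the incidence graph, Theorem~\ref{GSTZthm} finds the subdivision of $T$ in a bipartite graph which has large degrees on one side and large \emph{average} degree on the other. We will prove a best possible statement of this kind for arbitrary trees, and more generally for hypertrees.

\section{Main Results}

Our first result proves Conjecture~\ref{WAconj}.

\begin{theorem}\label{bip}
Let $T$ be a tree with color classes of sizes $a\le b$, where $b\ge2$. Then for all $m\le n$,
\[
\exb(m,n;T)\le (a-1)n+\max\{a-1,b-a\}\,m,
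\]
and for $m\ge a$ the two sides differ by at most $2b^2$. In particular, $\exb(N;T)\le\max\{a-1,\frac{b-1}{2}\}N$.

If $b\ge 2a$, then the $T$-free bipartite graphs with $N$ vertices and $(b-1)N/2$ edges are the disjoint unions of copies of $K_{b-1,b-1}$, unless $T$ has a vertex of degree $b$, in which case they are all the $(b-1)$-regular bipartite graphs.
\end{theorem}

Disjoint copies of $K_{b-1,b-1}$ therefore give $\exb(n,n;T)=(b-1)n$ whenever $b\ge 2a-1$ and $b-1$ divides $n$. We do not determine the additive constant for other part sizes when $b\ge 2a-1$. For all remaining trees we determine it as soon as both parts are large. The answer involves one more parameter.

\begin{definition}
Let $T$ be a tree with color classes $A$ and $B$, where $2\le a=\abs{A}\le\abs{B}$. If $B$ contains at least two vertices which are not leaves, put $\gamma(T)=0$. Otherwise one vertex of $B$ is adjacent to all of $A$, and the rest of $B$ consists of leaves. Let $\ell_1\le\dots\le\ell_a$ be the numbers of these leaves attached to the vertices of $A$, and let $\gamma(T)$ be the largest integer $\gamma$ with $\ell_1+\dots+\ell_{a-\gamma}\ge a-1$. Note that $0\le\gamma(T)\le a-1$.
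\end{definition}

\begin{theorem}\label{exact}
Let $T$ be a tree with color classes of sizes $a\le b\le 2a-2$. If $m$, $n$ and $N$ are sufficiently large, then
\[
\exb(m,n;T)=(a-1)\big(m+n-2a+2+\gamma(T)\big),\qquad \exb(N;T)=(a-1)(N-a+1).
\]
\end{theorem}

So the formula of Theorem~\ref{paths} holds for most trees in this range, but not for all of them. For example, the spider with three legs of length two has $\gamma(T)=1$.

Both theorems rest on the following one-sided statement, in which we do not assume that $a\le b$.

\begin{theorem}\label{onesided}
Let $T$ be a tree with color classes $A$ and $B$ of sizes $a$ and $b\ge2$. Let $G$ be a bipartite graph with parts $X$ and $Y$, in which every vertex of $Y$ has degree at least $a$. If $G$ has no copy of $T$ with $A$ in $X$ and $B$ in $Y$, then
\[
e(G)\le (b-1)\abs{X}.
\]
In the case of equality every vertex of $X$ has degree $b-1$ and, unless some vertex of $A$ is adjacent to all of $B$, every component of $G$ is a complete bipartite graph.
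\end{theorem}

We prove Theorem~\ref{onesided} in a more general form, for which we need another definition.

\begin{definition}
Let $s\ge1$. A multi-hypergraph $\F$ without isolated vertices is an \emph{$s$-hypertree} if there is a tree $J$ with vertex set $E(\F)$ such that
\begin{enumerate}
\item[(i)] any two hyperedges which are adjacent in $J$ have exactly $s$ common vertices, and
\item[(ii)] for every $v\in V(\F)$, the hyperedges containing $v$ induce a connected subgraph of $J$.
\end{enumerate}
It is an \emph{$s$-star} if some $s$-set lies in all of its hyperedges.
\end{definition}

The hyperedges of $\F$ may have different sizes. Every tree is a $1$-hypertree, and every $(s+1)$-uniform tight tree is an $s$-hypertree.

\begin{theorem}\label{hyper}
Let $\F$ be an $s$-hypertree with $a$ vertices and $b\ge2$ hyperedges. Let $\h$ be a multi-hypergraph whose hyperedges all have size at least $a$. If $\h$ contains no Berge copy of $\F$, then
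\[
\sum_{h\in E(\h)}\binom{\abs{h}}{s}\le (b-1)\abs{\partial_s\h}.
\]
If $\F$ is an $s$-star, the extremal multi-hypergraphs are those in which every member of $\partial_s\h$ has degree $b-1$. Otherwise they are those obtained from a family of sets, any two of which have fewer than $s$ common vertices, by taking each set with multiplicity $b-1$.
\end{theorem}

\begin{remark}
The condition on the sizes cannot be weakened, since a set of size $a-1$ may be repeated arbitrarily often. For an $(s+1)$-uniform tight tree with $k\ge2$ edges, Theorem~\ref{hyper} is a Berge analogue of Kalai's conjecture: if $r\ge k+s$, then an $r$-uniform multi-hypergraph on $n$ vertices with no Berge copy of the tree has at most $(k-1)\binom ns/\binom rs$ hyperedges. By the existence of designs~\cite{Ke}, this is attained for all large $n$ which satisfy the divisibility conditions for a Steiner system $S(s,r,n)$. The special case $s=1$ is the statement conjectured in~\cite{GSTZ}.
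\end{remark}

We give two further consequences. The Loebl--Koml\'os--S\'os conjecture~\cite{EFLS} states that a graph in which at least half of the vertices have degree at least $k$ contains every tree with $k$ edges. An approximate version for large $k$ was proved in~\cite{HKPSSS}.

\begin{corollary}\label{LKS}
Let $T$ be a tree with color classes of sizes $a$ and $b$, in either order. Let $G$ be a $T$-free graph which has no odd cycle of length at most the diameter of $T$. Then
\[
\sum_{v:\ \deg(v)\ge a}\deg(v)\le (b-1)v(G).
\]
In particular, the Loebl--Koml\'os--S\'os conjecture holds for bipartite graphs.
\end{corollary}

The second consequence was obtained for double stars by DeCamillis and Song~\cite{DS}.

\begin{corollary}\label{ramsey}
Let $T$ be a tree with color classes of sizes $a$ and $b\ge\max\{2,2a-1\}$, and let $q\ge 1$. The smallest $n$ for which every $q$-coloring of the edges of $K_{n,n}$ contains a monochromatic $T$ is $q(b-1)+1$.
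\end{corollary}

\section{Proofs of the main results}

We need two general tools. The first is the exchange step from the proof of Theorem~\ref{ES} in~\cite{astra,RS}, stated for arbitrary set systems. Given a linear order of a set $\Omega$ and $h\in\Omega$, we write $\Omega_{<h}$ for the set of elements before $h$, and $\Omega_{\le h}=\Omega_{<h}\cup\{h\}$.

\begin{lemma}\label{swap}
Let $\Omega$ be a finite set and $h\in\Omega$. Let $\A_1,\dots,\A_t$ be increasing families of subsets of $\Omega\setminus\{h\}$. Let $\A$ consist of those subsets of $\Omega\setminus\{h\}$ which contain pairwise disjoint sets $W_1\in\A_1,\dots,W_t\in\A_t$. Then for a uniformly random order of $\Omega$,
\[
\Pr(\Omega_{<h}\notin\A)\le\sum_{i=1}^t\Pr(\Omega_{<h}\notin\A_i).
\]
\end{lemma}

\begin{proof}
The cases $t\le1$ are trivial, and by induction it is enough to treat $t=2$. Consider an order in which $\Omega_{<h}\in\A_1\setminus\A$. Write it as $(O_1,O_2,h,O_3)$, where $O_1$ is the shortest initial segment whose elements form a member of $\A_1$. The elements of $O_2$ do not form a member of $\A_2$, so in the order $(O_2,h,O_1,O_3)$ we have $\Omega_{<h}\notin\A_2$. This map on orders is injective, because $O_1$ can be recovered as the shortest segment starting just after $h$ which belongs to $\A_1$. Hence $\Pr(\Omega_{<h}\in\A_1\setminus\A)\le\Pr(\Omega_{<h}\notin\A_2)$, and the lemma follows.
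\end{proof}

The second tool is exterior algebra. The use of vectors in general position goes back to Lov\'asz~\cite{Lo}, and counting leading monomials is familiar from Kalai's algebraic shifting~\cite{Ka}.

\begin{definition}
Fix $a$, and for a positive integer $x$ let $q_x=(1,x,\dots,x^{a-1})\in\R^a$. For a finite set $I$ of positive integers, let $q_I\in\bigwedge\R^a$ be the exterior product of the vectors $q_x$, $x\in I$, in increasing order of $x$. The \emph{weight} of $I$ is $\sum_{x\in I}2^x$.

If $\abs{Z}=a$, then the elements $q_I$ with $I\subseteq Z$ form a basis of $\bigwedge\R^a$. The \emph{$Z$-leading set} of a non-zero element is the heaviest $I\subseteq Z$ which has a non-zero coefficient in this basis. For a subspace $L$, we write $\lead_Z(L)$ for the family of $Z$-leading sets of its non-zero elements.
\end{definition}

\begin{lemma}\label{lead}
Let $S\subseteq Z$ with $\abs{Z}=a$, and let $L$ be a subspace of $q_S\wedge\bigwedge^u\R^a$. Then $\lead_Z(L)$ has exactly $\dim L$ members, and each of them is the union of $S$ and a $u$-subset of $Z\setminus S$.
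\end{lemma}

\begin{proof}
The elements $q_{S\cup I}$, where $I$ is a $u$-subset of $Z\setminus S$, form a basis of $q_S\wedge\bigwedge^u\R^a$. List them by decreasing weight and bring a basis of $L$ to row echelon form. The pivots are exactly the members of $\lead_Z(L)$.
\end{proof}

Now fix $\F$, $J$ and $\h$ as in Theorem~\ref{hyper}. We assume that the vertices of $\h$ are positive integers, and we put $E=E(\h)$. Root $J$ at a leaf $f_0$, and let $f_1$ be its only child. For $f\in E(\F)$, let $\F_f$ be the multi-hypergraph formed by $f$ and its descendants, and let $b_f$ be its number of hyperedges. Let $S_f$ be the intersection of $f$ with its parent, with $S_{f_0}=\emptyset$, and put $U_f=V(\F_f)\setminus S_f$.

By (ii), a vertex of $U_f$ lies in no hyperedge outside $\F_f$. So if $g_1,\dots,g_t$ are the children of $f$, then $S_{g_i}\subseteq f$ and
\begin{equation}\label{partition}
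V(\F_f)\ \text{ is the disjoint union of }\ f,\ U_{g_1},\dots,U_{g_t}.
\end{equation}

\begin{definition}
Let $\sigma:S_f\to V(\h)$ be an injection and let $W\subseteq E$. Let $L_f(\sigma,W)$ be the span of the elements $q_{\varphi(V(\F_f))}$, over all Berge copies $(\varphi,\psi)$ of $\F_f$ such that $\varphi$ extends $\sigma$ and $\psi$ takes its values in $W$. Put
\[
\rho_f(\sigma,W)=\dim L_f(\sigma,W)\Big/\binom{a-\abs{S_f}}{\abs{U_f}}.
\]
A \emph{labeling} of a hyperedge $h\in E$ is an injection $\beta:V(\F)\to h$. We say that $W$ \emph{supports} the pair $(f,\beta)$ if
\[
\beta(V(\F_f))\in\lead_Z\big(L_f(\beta|_{S_f},W)\big),\qquad\text{where } Z=\beta(V(\F)).
\]
\end{definition}

Every hyperedge has a labeling, because its size is at least $a$. Since $L_f(\sigma,W)\subseteq q_{\sigma(S_f)}\wedge\bigwedge^{\abs{U_f}}\R^a$, we have $0\le\rho_f(\sigma,W)\le1$. The function $\rho_f(\sigma,\cdot)$ is non-decreasing, and it vanishes when $\abs{W}<b_f$. If $W$ supports $(f,\beta)$, then so does every superset of $W$.

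The next two claims give the properties of this notion which we will use.

\begin{claim}\label{uniform}
Let $h\in E$, let $\sigma:S_f\to h$ be an injection, and let $\beta$ be chosen uniformly from the labelings of $h$ which extend $\sigma$. Then each $W\subseteq E$ supports $(f,\beta)$ with probability $\rho_f(\sigma,W)$.
\end{claim}

\begin{proof}
Condition on the set $Z=\beta(V(\F))$. Then $\beta(U_f)$ is a uniformly random $\abs{U_f}$-subset of $Z\setminus\sigma(S_f)$. By Lemma~\ref{lead}, exactly $\dim L_f(\sigma,W)$ of these subsets make $W$ support $(f,\beta)$.
\end{proof}

\begin{claim}\label{glue}
Let $g_1,\dots,g_t$ be the children of $f$, where $t\ge0$, and let $\beta$ be a labeling of $h\in E$. Suppose that $W_1,\dots,W_t\subseteq E\setminus\{h\}$ are pairwise disjoint and that $W_i$ supports $(g_i,\beta)$ for each $i$. Then $W=\{h\}\cup W_1\cup\dots\cup W_t$ supports $(f,\beta)$.
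\end{claim}

\begin{proof}
Put $Z=\beta(V(\F))$. For each $i$, take an element of $L_{g_i}(\beta|_{S_{g_i}},W_i)$ whose $Z$-leading set is $\beta(V(\F_{g_i}))$. It can be written as $q_{\beta(S_{g_i})}\wedge\omega_i$, where $\omega_i$ is a linear combination of elements $q_{\varphi_i(U_{g_i})}$. Here each $\varphi_i$ comes from a Berge copy of $\F_{g_i}$ in $W_i$ and agrees with $\beta$ on $S_{g_i}$. Consider
\[
\omega=q_{\beta(f)}\wedge\omega_1\wedge\dots\wedge\omega_t.
\]

First expand $\omega$ according to these linear combinations. By~\eqref{partition}, each term corresponds to a map $\varphi$ on $V(\F_f)$ which equals $\beta$ on $f$ and equals some $\varphi_i$ on each $V(\F_{g_i})$. If $\varphi$ is not injective, then the term has a repeated factor and vanishes. If $\varphi$ is injective, then sending $f$ to $h$ gives a Berge copy of $\F_f$ in $W$, because the sets $\{h\},W_1,\dots,W_t$ are disjoint. Thus $\omega\in L_f(\beta|_{S_f},W)$.

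Next expand each $\omega_i$ in the basis given by $Z$. Only sets disjoint from $\beta(f)$ contribute to $\omega$, and such sets are disjoint from $\beta(S_{g_i})$. Among the sets disjoint from $\beta(S_{g_i})$ which occur in $\omega_i$, the heaviest one is $\beta(U_{g_i})$. By~\eqref{partition}, the sets $\beta(f),\beta(U_{g_1}),\dots,\beta(U_{g_t})$ are pairwise disjoint. They therefore give a non-zero term of $\omega$, and all other non-zero terms have smaller weight. Hence the $Z$-leading set of $\omega$ is $\beta(V(\F_f))$.
\end{proof}

The idea of the proof of Theorem~\ref{hyper} is to separate the two ways in which an embedding can fail. Repeated hyperedges are avoided by exposing $E$ in random order, as is done with the vertices in the proof of Theorem~\ref{ES}. Repeated vertices are avoided by the exterior product. The second mechanism costs nothing, because the probability in Claim~\ref{uniform} does not depend on the hyperedge in which it is measured.

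\begin{proof}[Proof of Theorem~\ref{hyper}]
Order $E$ uniformly at random, and independently choose a uniformly random labeling $\beta_h$ of each $h\in E$. Put $w(h)=s!\binom{\abs{h}}{s}$ and $K=s!\abs{\partial_s\h}$. For $f\in E(\F)$ define
\begin{align*}
\alpha_f&=\sum_{h\in E}w(h)\Pr\big(E_{<h}\text{ does not support }(f,\beta_h)\big),\\
\alpha_f^+&=\sum_{h\in E}w(h)\Pr\big(E_{\le h}\text{ does not support }(f,\beta_h)\big).
\end{align*}

Let $g_1,\dots,g_t$ be the children of $f$. Fix $h$ and $\beta_h$, and apply Lemma~\ref{swap} with $\A_i$ the family of subsets of $E\setminus\{h\}$ which support $(g_i,\beta_h)$. If $E_{<h}\in\A$, then $E_{\le h}$ supports $(f,\beta_h)$ by Claim~\ref{glue}. Averaging over $\beta_h$ and summing over $h$, we obtain
\begin{equation}\label{children}
\alpha_f^+\le\alpha_{g_1}+\dots+\alpha_{g_t}.
\end{equation}

Now let $f\ne f_0$. There are $K$ injections $\sigma:S_f\to V(\h)$ whose image belongs to $\partial_s\h$. For each of them, let $E_\sigma$ be the set of hyperedges which contain the image. A hyperedge $h$ belongs to $E_\sigma$ for exactly $w(h)$ of these injections, and $\beta_h|_{S_f}$ is uniformly distributed among them. So Claim~\ref{uniform} gives
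\begin{equation}\label{jumps}
\alpha_f-\alpha_f^+=\sum_\sigma\mathbb{E}\sum_{h\in E_\sigma}\big(\rho_f(\sigma,E_{\le h})-\rho_f(\sigma,E_{<h})\big)\le K.
\end{equation}
For the inequality, note that the differences are non-negative for all $h\in E$, and that their sum over all $h\in E$ telescopes to $\rho_f(\sigma,E)\le1$.

By induction from the leaves of $J$, \eqref{children} and~\eqref{jumps} imply that $\alpha_f^+\le(b_f-1)K$ and $\alpha_f\le b_fK$ for all $f\ne f_0$. Since $\h$ has no Berge copy of $\F$, no set supports a pair $(f_0,\beta)$. Therefore
\[
\sum_{h\in E}w(h)=\alpha_{f_0}^+\le\alpha_{f_1}\le(b-1)K,
\]
which is the required bound.

Suppose that equality holds. As $\alpha_{f_1}^+\le(b-2)K$, we have equality in~\eqref{jumps} for $f=f_1$. So for every $\sigma$ and every order, the differences with $h\in E_\sigma$ add up to $1$, and those with $h\notin E_\sigma$ vanish. Taking an order which begins with $E_\sigma$, we see that $\rho_{f_1}(\sigma,E_\sigma)=1$, and hence $\abs{E_\sigma}\ge b_{f_1}=b-1$. The average of $\abs{E_\sigma}$ is $b-1$, so every member of $\partial_s\h$ has degree exactly $b-1$.

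It follows that a Berge copy of the hyperedges in a subtree of $J$ with at most $b-2$ vertices can be extended to any adjacent hyperedge $f$. Indeed, by (i) and (ii), exactly $s$ vertices of $f$ are already embedded, and their image belongs to $\partial_s\h$. This image lies in an unused hyperedge, which has room for the other vertices of $f$ because its size is at least $a$.

Assume that $\F$ is not an $s$-star, and put $S=f_0\cap f_1$. Some hyperedge of $\F$ does not contain $S$. Following the path to it from $f_1$, we find adjacent hyperedges $f,g\ne f_0$ with $S\subseteq f$ and a vertex $v\in S\setminus g$. Suppose that $h,h'\in E$ satisfy $\abs{h\cap h'}\ge s$ and $h\not\subseteq h'$. Embed $f$ in $h$ and $g$ in $h'$, sending $f\cap g$ into $h\cap h'$ and $v$ into $h\setminus h'$. Extend this to all hyperedges other than $f_0$. Of the $b-1$ hyperedges used, $h'$ does not contain the image of $S$. Hence this image lies in an unused hyperedge and we can embed $f_0$ as well, a contradiction. So hyperedges with $s$ common vertices are equal as sets, and $\h$ has the stated form.

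Conversely, the listed multi-hypergraphs attain the bound. A Berge copy of an $s$-star needs an $s$-set of degree $b$. In the other case, (i) forces a Berge copy of $\F$ to use $b$ copies of a single set. Neither is available.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onesided}]
Let $\F$ have vertex set $A$ and one hyperedge $N_T(u)$ for each $u\in B$. For each $p\in A$, join the hyperedges containing $p$ by a path. The union $J$ of these paths is connected and has $\sum_{p\in A}(\deg_T(p)-1)=b-1$ edges, so it is a tree. It satisfies (i) and (ii) with $s=1$.

Let $\h$ have vertex set $X$ and one hyperedge $N_G(y)$ for each $y\in Y$. A Berge copy of $\F$ in $\h$ is the same as a copy of $T$ with $A$ in $X$ and $B$ in $Y$. The bound and the description of equality now follow from Theorem~\ref{hyper}, since $\abs{\partial_1\h}\le\abs{X}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bip}]
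Let $G$ be a $T$-free bipartite graph with parts of sizes $m\le n$. Repeatedly delete vertices of degree at most $a-1$. Let $G'$ be the remaining graph, possibly empty, and let $t\le m$ be the size of its smaller part. All degrees in $G'$ are at least $a$, so we may apply Theorem~\ref{onesided} with the smaller part as $X$. This gives $e(G')\le(b-1)t$. At most $m+n-2t$ vertices were deleted, so
\begin{equation}\label{peel}
e(G)\le(a-1)(m+n)+(b-2a+1)t.
\end{equation}
Both upper bounds follow, since $0\le t\le m\le (m+n)/2$.

Let $b\ge2a$ and $e(G)=(b-1)(m+n)/2$. Then~\eqref{peel} forces $t=m=n$, so $G'=G$, and equality holds in Theorem~\ref{onesided} with either part as $X$. Thus $G$ is $(b-1)$-regular, and its components are complete bipartite unless $T$ has a vertex of degree $b$. These graphs are clearly $T$-free.

For the lower bound we use constructions from~\cite{CPT,WA}. If $b\le2a-1$, take the disjoint union of $K_{a-1,n-a+1}$ and $K_{m-a+1,a-1}$. It misses the upper bound by $2(a-1)^2$. If $b\ge2a$, put $c=\lfloor(m-a+1)/(b-1)\rfloor$. Take $c$ copies of $K_{b-1,b-1}$, and join $a-1$ further vertices of the first part to all remaining vertices of the second part. This graph has $(a-1)n+(b-a)c(b-1)$ edges, which misses the upper bound by at most $(b-a)(a+b-2)\le b^2$. In both graphs, every component has a part of size less than $a$ or two parts of size less than $b$, and so it is $T$-free.
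\end{proof}

\begin{proof}[Proof of Corollary~\ref{LKS}]
The case $b=1$ is trivial, so let $b\ge 2$. Put $X=V(G)$, and let $Y$ be a disjoint copy of the set of vertices of degree at least $a$. Join each vertex of $Y$ to the neighbors of its original in $X$. If the inequality fails, then Theorem~\ref{onesided} gives a homomorphism from $T$ to $G$ which is injective on each color class. Two vertices from different classes with the same image would give an odd closed walk, and hence an odd cycle, of length at most the diameter of $T$. So the homomorphism is injective, a contradiction.

For the last statement, let $T$ have $k$ edges and let $b$ be the size of its smaller class. Then $a\le k$ and $b-1<k/2$, so fewer than half of the vertices of $G$ have degree at least $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ramsey}]
If $n>q(b-1)$, then some color has more than $(b-1)n$ edges, and it contains $T$ by Theorem~\ref{bip}. For $n=q(b-1)$, take a proper $q$-coloring of the edges of $K_{q,q}$ and replace each vertex by $b-1$ vertices. Every monochromatic component is then a $K_{b-1,b-1}$.
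\end{proof}

It remains to prove Theorem~\ref{exact}. From now on $T$ has color classes $A$ and $B$ of sizes $a\le b\le2a-2$, and we put $d=a-1$, so that $b\le 2d$. The \emph{deficiency} of a graph is $\df(G)=d\,v(G)-e(G)$. For a $T$-free bipartite graph $G$ it is non-negative by Theorem~\ref{bip}. If at most $z$ vertices of such a graph have degree at most $d$, then Corollary~\ref{LKS} gives $2e(G)\le(2d-1)v(G)+dz$, that is,
\begin{equation}\label{small}
v(G)\le 2\df(G)+dz.
\end{equation}

\begin{lemma}\label{biclique}
Every sufficiently large $T$-free bipartite graph $G$ with $\df(G)\le2d^2$ contains $K_{d,b}$.
\end{lemma}

\begin{proof}
Repeatedly delete vertices of degree at most $d$, and let $C$ be the graph which remains. The \emph{parents} of a deleted vertex are its neighbors at the time of its deletion. Let $R$ consist of the vertices of $C$ and the deleted vertices with fewer than $d$ parents. Each vertex of the second kind contributes at least $1$ to $\df(G)-\df(C)$, and $v(C)\le2\df(C)$ by~\eqref{small}. Hence $\abs{R}\le4d^2$.

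For $v\notin R$, consider the smallest set which contains $R\cup\{v\}$ and the parents of each of its members outside $R$. Let $G_v$ be the subgraph induced by this set. Each vertex of $G_v$ outside $R$ has $d$ parents in $G_v$, so $\df(G_v)\le d\abs{R}$. Each vertex of $G_v$ outside $R\cup\{v\}$ is also a parent of a vertex of $G_v$, so its degree in $G_v$ exceeds $d$. By~\eqref{small}, we have $v(G_v)\le 3d\abs{R}+d\le13d^3$.

Give depth $0$ to the vertices of $R$. Let the depth of any other vertex be one more than the largest depth of its parents. By the previous paragraph, all depths are at most $13d^3$. Let $n_i$ be the number of vertices of depth at most $i$. If $G$ contains no $K_{d,b}$, then $n_{i+1}\le n_i+(b-1)\binom{n_i}{d}$. Since $n_0\le4d^2$, this bounds $v(G)$ in terms of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Write $\gamma=\gamma(T)$. The graph $K_{d,N-d}$ gives the lower bound on $\exb(N;T)$. For $\exb(m,n;T)$, take disjoint copies of $K_{d,n-d}$ and $K_{m-d,d}$, whose sides $P$ and $P'$ of size $d$ lie in different parts. Add a $\gamma$-regular bipartite graph between $P$ and $P'$. The result has $d(m+n-2d+\gamma)$ edges, and it is clearly $T$-free if $\gamma=0$.

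If $\gamma>0$, then $T$ has a vertex $u\in B$ of degree $a$. In a copy of $T$ this vertex must lie in $P\cup P'$, say in $P$. At least $a-\gamma$ of its neighbors in $T$ then lie outside $P'$, and all leaves of $B$ attached to them lie in $P\setminus\{u\}$. There are at least $\ell_1+\dots+\ell_{a-\gamma}\ge d$ such leaves, which is impossible.

For the upper bounds, let $G$ be a $T$-free bipartite graph. We have to show that $\df(G)\ge d^2$ if one part of $G$ is large, and that $\df(G)\ge2d^2-d\gamma$ if both parts are large. We may assume that $\df(G)\le2d^2$. Deleting a vertex of degree less than $d$ lowers the deficiency by at least $1$, so this can be done at most $2d^2$ times. Thus we may also assume that $G$ has minimum degree at least $d$.

\medskip
\noindent\emph{Case 1: $B$ contains two vertices $u,u'$ which are not leaves.}
Delete the first and the last edge of the path from $u$ to $u'$ in $T$. The components containing $u$ and $u'$ are disjoint, so one of them has at most $b/2\le d$ vertices of $B$. Say that this is the component $T_u$ of $u$, and let $p$ be the neighbor of $u$ on the path. The component of $u'$ contains a vertex of $A$. Hence the subtree induced by $V(T_u)\cup\{p\}$ has at most $d$ vertices in each class.

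By Lemma~\ref{biclique}, some set $P$ of $d$ vertices of $G$ has at least $b$ common neighbors. Suppose that a vertex $y$ has a neighbor $x\in P$ and a neighbor $x'\notin P$. Map $p$ to $x$, map $u$ to $y$, and map another neighbor of $u$ to $x'$. Since the minimum degree is at least $d$, this extends greedily to all of $T_u$. At least one vertex of $A$ has been placed outside $P$, so $P$ has room for the remaining vertices of $A$. The remaining vertices of $B$ can be placed on unused common neighbors of $P$. This gives a copy of $T$, a contradiction.

Therefore every vertex adjacent to $P$ has neighborhood exactly $P$. So $P$ is one side of a complete bipartite component of $G$, whose deficiency is $d^2$. Deficiency is non-negative and additive over components, so $\df(G)\ge d^2$. If both parts of $G$ are large, then the graph remains large after this component is removed, because one part loses only $d$ vertices. Repeating the argument, we find a second such component, and $\df(G)\ge2d^2$.

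\medskip
\noindent\emph{Case 2: only one vertex $u$ of $B$ is not a leaf.}
Let $P$ be the set of vertices of $G$ of degree at least $b$, and let $R=V(G)\setminus P$. We will use the following greedy embedding. If a vertex $v$ has distinct neighbors $x_1,\dots,x_a$ with
\begin{equation}\label{greedy}
\deg(x_j)>\ell_1+\dots+\ell_j\qquad\text{for all } j,
\end{equation}
then $G$ contains $T$, with $u$ mapped to $v$. Indeed, we can choose $\ell_j$ new leaves at $x_j$ for $j=1,\dots,a$ in turn.

Each vertex of $P$ has at most $\gamma$ neighbors in $P$. Otherwise we could choose $x_{a-\gamma},\dots,x_a$ in $P$, and~\eqref{greedy} would hold because $\ell_1+\dots+\ell_{a-\gamma-1}<d$ and $\ell_1+\dots+\ell_a=b-1$.

For $v\in R$, let $\pi(v)$ be its number of neighbors in $P$, and put $\eta(v)=\sum_{x\in N(v)\cap R}1/\deg(x)$. We claim that
\begin{equation}\label{charge}
\eta(v)+\frac{\pi(v)}{\deg(v)}\ge\frac{\deg(v)+\pi(v)}{2d}+\frac{\varepsilon(v)}{4d^2},
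\end{equation}
where $\varepsilon(v)=1$ if $v$ has a neighbor in $R$, and $\varepsilon(v)=0$ otherwise. Write $D=\deg(v)$ and $\pi=\pi(v)$, and note that $\frac1{b-1}\ge\frac1{2d}+\frac1{4d^2}$. If $D=d$, then~\eqref{charge} follows from $\eta(v)\ge(d-\pi)/(b-1)$.

If $D\ge a$, let $x_1,\dots,x_a$ be the $a$ neighbors of $v$ of largest degree, in non-decreasing order of degree. Since~\eqref{greedy} fails, some $j$ satisfies $\deg(x_j)\le\ell_1+\dots+\ell_j\le j(b-1)/a$. So at least $D-a+j$ neighbors of $v$ have degree at most $j(b-1)/a$. All of them lie in $R$, which implies that $j\le a-\pi$. Using $a/j\ge1+\pi/a$, we get
\[
\eta(v)\ge\frac{a(D-a+j)}{j(b-1)}\ge\frac{1}{b-1}\Big(D+\frac{\pi(D-a)}{a}\Big).
\]
Hence
\[
\eta(v)+\frac\pi D\ge\frac1{2d}\Big(D+\pi\Big(\frac Da+\frac{2d}{D}-1\Big)\Big)+\frac1{4d^2}.
\]
Now~\eqref{charge} follows, because $D/a+2d/D\ge2\sqrt{2d/a}\ge2$.

Sum~\eqref{charge} over $v\in R$. The left-hand sides add up to $\abs{R}$, and $\sum_{v\in R}(\deg(v)+\pi(v))=2(e(G)-e(G[P]))$. Let $z=\sum_{v\in R}\varepsilon(v)$, and let $p_1\ge p_2$ be the numbers of vertices of $P$ in the two parts of $G$. Since $e(G[P])\le\gamma p_2$, we obtain
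\[
\df(G)\ge d\abs{P}-e(G[P])+\frac z{4d}\ge dp_1+(d-\gamma)p_2+\frac z{4d}.
\]
In particular, $p_1\le2d$ and $z\le8d^3$. So a part of $G$ with more than $2d+8d^3$ vertices contains a vertex whose neighbors all lie in $P$, and then the other part contains at least $d$ vertices of $P$. If one part is large, this gives $p_1\ge d$ and $\df(G)\ge d^2$. If both parts are large, it gives $p_2\ge d$ and $\df(G)\ge2d^2-d\gamma$.
\end{proof}

\end{document}
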